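# Splittings of hyperbolic groups over a given quasiconvex subgroup: what can and cannot be decided

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that decides whether a hyperbolic group $G$ splits over a given quasiconvex subgroup $H$. Nothing is assumed about the ends of $G$, torsion, or the finite quotients of $H$. We also reduce the question whether $G$ splits over a subgroup *commensurable* with $H$ to a profinite density problem, and show that this reduction is optimal. The second question is decidable for subgroup separable $H$. It is undecidable for residually finite $H$, even in one fixed one-ended group, contrary to a theorem stated by MacManus. Finally, we show that the number of filtered ends of $(G,H)$ is not computable.

## 1. Introduction

Groups act on trees without inversions. A *splitting of $G$ over $K$* is a $G$-tree with one orbit of edges, no global fixed vertex, and an edge whose stabiliser equals $K$. Equivalently, $G=A*_KB$ with $A\ne K\ne B$, or $G=A*_K$. The splitting is *degenerate* if it is an amalgam in which $K$ has finite index in $A$ or $B$.

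A subgroup $H$ is *associated with a splitting* if $G$ splits over a subgroup commensurable with $H$. The group $G$ is *one-ended relative to $H$* if it has no splitting over a finite subgroup in which $H$ is elliptic. A subgroup $P\le C$ is *dense* if it lies in no proper finite-index subgroup of $C$.

In algorithms, groups are given by finite presentations and subgroups by finite generating sets.

### Previous results

One can decide whether a hyperbolic group splits over some finite subgroup (Gerasimov; see Dahmani–Groves [DG]). One can also decide whether it splits over some two-ended subgroup (Barrett [Ba]; Touikan [To] in the torsion-free case).

For general quasiconvex $H$, the strongest statements I know are those of MacManus [Mac]. They all assume that $G$ is one-ended.

* [Mac, Theorem 5.6] decides whether $H$ is associated with a splitting, provided that the number $\tilde e(G,H)$ of filtered ends is finite.
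* The main theorem [Mac, Theorem 1.3] asserts the same whenever $H$ is residually finite.
* [Mac, §4.4] computes $\tilde e(G,H)$ when it is finite, and leaves open whether finiteness is decidable.

These statements do not decide whether $G$ splits over $H$ itself. Hyperbolic groups that are not residually finite have recently been announced [OA, LM]. We do not use them.

### New results

**Theorem A.** *There is an algorithm which, given a hyperbolic group $G$ and a quasiconvex subgroup $H$, decides whether $G$ splits over $H$, and outputs a splitting if there is one. If $H$ is infinite and $G$ is one-ended relative to $H$, it outputs a finite list containing every splitting over $H$, up to equivariant isomorphism.*

A finite subgroup is associated with a splitting exactly when $G$ has more than one end. For infinite subgroups we prove the following.

**Theorem B.** *There is an algorithm which, given a hyperbolic group $G$ and an infinite quasiconvex subgroup $H$, computes the commensurator $C=\operatorname{Comm}_G(H)$ and does the following.*

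1. *It decides whether $G$ has a nondegenerate splitting over a subgroup commensurable with $H$. This happens if and only if $G$ splits over $C$.*
2. *If there is none, it outputs finitely generated subgroups $P_1,\dots,P_m\le C$, with $m\ge0$, having this property: for $K$ commensurable with $H$, the group $G$ splits over $K$ if and only if $K\neq C$ and $K$ contains a $C$-conjugate of some $P_i$.*

In case 2, therefore, $H$ is associated with a splitting exactly when some $P_i$ is not dense in $C$.

**Corollary C.**

1. *There is an algorithm deciding whether a subgroup separable (LERF) quasiconvex subgroup of a hyperbolic group is associated with a splitting.*
2. *Fix a torsion-free one-ended hyperbolic group $C_0$. Deciding association with a splitting, for infinite quasiconvex $H\le G$ with $\operatorname{Comm}_G(H)\cong C_0$, is Turing equivalent to deciding density of finitely generated subgroups of $C_0$.*

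**Theorem D.** *There are a torsion-free one-ended hyperbolic group $G$ and a computable sequence of malnormal, quasiconvex, residually finite subgroups $H_n\le G$ such that $\{n: H_n\text{ is associated with a splitting}\}$ is not recursive.*

**Theorem E.** *There are a residually finite hyperbolic group $H$ and a computable sequence of torsion-free one-ended hyperbolic groups $G_n$, each containing $H$ as a quasiconvex subgroup, such that $\tilde e(G_n,H)\in\{1,\infty\}$ and no algorithm decides which value occurs.*

Theorem D shows that [Mac, Theorem 1.3] is false as stated. Theorems A and B(1) replace it by statements needing neither residual finiteness nor one-endedness. Theorem B(2) and Corollary C identify exactly the part of the original question that can be undecidable.

The error in [Mac] is in Proposition 2.27. It claims that if $H\ne C$ is associated with a splitting, then there is a nontrivial $H$-almost invariant set. The proof assumes that $H$ cannot be transitive on the edges at a vertex with stabiliser $C$. For a counterexample, let
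$$G=\langle a,b,c,d\mid [a,b][c,d]\rangle,\qquad C=\langle a,b\rangle,$$
and let $H<C$ be a point stabiliser for the action $a\mapsto(12)$, $b\mapsto(23)$. Since $[a,b]$ acts as a 3-cycle, the surface $H\backslash\mathbb H^2$ has one end, so there is no such set. Yet for each $K$ of index two in $C$ there is a splitting $G=C*_K(K*_{\langle[a,b]\rangle}\langle c,d\rangle)$.

## 2. Preliminaries

Generating sets are finite and symmetric. We write $|g|=d(1,g)$, $\mathbb B(r)=\{g:|g|\le r\}$, and $\Lambda H$ for the limit set of $H$. We choose an integer $\delta$ so that triangles in the Cayley graph are $\delta$-slim and the Gromov product satisfies
$$(a\cdot c)_x\ge\min\{(a\cdot b)_x,(b\cdot c)_x\}-\delta,\qquad d(x,[a,b])\le (a\cdot b)_x+\delta. \tag{1}$$

We use the following known results.

**(F1)** From a presentation of a hyperbolic group one can compute $\delta$, solve the word problem and compute orders of elements. For a quasiconvex subgroup one can compute a quasiconvexity constant and a finite presentation, and decide membership [Pa, Ka; KW, §2]. One can list the finite subgroups up to conjugacy [BH, III.Γ.3.2] and decide conjugacy of finite tuples [BHo].

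**(F2)** The number of ends of a hyperbolic group is computable [DG, Theorem 1.1]. By Stallings' theorem, it exceeds one exactly when the group splits over a finite subgroup.

**(F3)** If $y_1,\dots,y_m$ and all $y_iy_j$ with $i<j$ are elliptic in a tree, then $\langle y_1,\dots,y_m\rangle$ is elliptic [Se, I.6.5].

**(F4)** An amalgam of two hyperbolic groups over an infinite cyclic subgroup that is malnormal in one factor is hyperbolic [BF, KM].

**(F5)** The boundary of a one-ended hyperbolic group is a locally connected continuum without cut points. For each Cayley graph there is $\kappa$ with the following property. For every $M$ there is $L_0$ such that, for all vertices $p,a,b$ with $d(a,b)\le M$, some path of length at most $L_0$ joins $a$ to $b$ and stays at distance at least $\min\{d(p,a),d(p,b)\}-\kappa$ from $p$.

This is due to Bestvina–Mess [BM, §3], together with the cut point theorem of Bowditch, Levitt and Swarup; see [HR, Corollary 3.7]. It is stated there for $d(p,a)=d(p,b)$. The general case follows by first moving the farther point towards $p$.

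**Lemma 2.1.** *Let $H$ be an infinite quasiconvex subgroup of a hyperbolic group $G$, and let $C=\operatorname{Comm}_G(H)$.*

1. *The subgroups commensurable with $H$ are the finite-index subgroups of $C$. Generators of $C$ can be computed.*
2. *If $K$ is commensurable with $H$ and $K\le gKg^{-1}$, then $g\in C$.*

*Proof.* Let $H$ be $\sigma$-quasiconvex and put $\rho=2\sigma+4\delta$. Every geodesic line with endpoints in $\Lambda H$ lies within $\sigma+2\delta$ of $H$. So some such line passes within $\sigma+2\delta$ of $1$. Translating it by $g$ shows that
$$g\Lambda H\subseteq\Lambda H\ \Longrightarrow\ d(g,H)\le\rho .$$
Hence $H$ has index at most $|\mathbb B(\rho)|$ in the stabiliser of $\Lambda H$. This stabiliser contains $C$, so it equals $C$. Every subgroup commensurable with $H$ lies in $C$.

The group $C$ is generated by $H$ and $C\cap\mathbb B(\rho)$. Moreover, $g\in C$ if and only if $|\langle H,g\rangle:H|\le|\mathbb B(\rho)|$. This is decidable: list cosets of $H$ in $\langle H,g\rangle$ until the list closes up or becomes too long.

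In part 2 we have $g^{-n}\Lambda H\subseteq g^{-1}\Lambda H\subseteq\Lambda H$ for all $n\geq1$. So the cosets $Hg^{-n}$ are finite in number, and $g^n\in H$ for some $n\ge1$. The inclusions are then equalities, and $g\in C$. ∎

The next lemma is a standard folding move, also used in [Mac].

**Lemma 2.2.** *Let $T$ be a splitting of $G$, let $e$ be an edge with endpoint $u$, and let $G_e\le K\le G_u$. Then $G$ splits over $K$, except possibly when $T$ is an amalgam and $K=G_u$.*

*Proof.* Put $F=G_e$ and $A=G_u$. If $G=A*_FB$, then $G=A*_K(K*_FB)$. If $G=A*_F$ with stable letter $t$ and $tFt^{-1}\le A$, then $G$ is the HNN extension of $A*_{tFt^{-1}}tKt^{-1}$ in which $t$ conjugates $K$ to $tKt^{-1}$. ∎

**Lemma 2.3.** *In the setting of Lemma 2.1, suppose that $G$ does not split over $C$. Let $T$ be a splitting with an edge $e$ whose stabiliser $K$ is commensurable with $H$. Then $T$ is an amalgam, and one endpoint of $e$ has stabiliser $C$.*

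*Proof.* The $C$-orbit of $e$ is finite, so $C$ fixes a vertex $u$. Let $ge$ be the first edge of the shortest segment that starts at $u$ and contains $e$. Then $K\le gKg^{-1}$, so $g\in C$ by Lemma 2.1. Thus $u=g^{-1}u$ is an endpoint of $e$. Apply Lemma 2.2 to $K\le C\le G_u$. ∎

**Lemma 2.4.** *Let $G$ be hyperbolic. Given finite sets $Z\subseteq X\cap Y$ in $G$, it is semidecidable whether the natural map $\langle X\rangle*_{\langle Z\rangle}\langle Y\rangle\to G$ is an isomorphism. The analogue holds for HNN extensions. In particular, the splittings over a given quasiconvex subgroup can be enumerated.*

*Proof.* The domain has a finite generating set and a recursively enumerable set of relations. Since $G$ is finitely presented, an inverse homomorphism is certified by finitely many semidecidable equalities, and we search for one. For the last assertion, a splitting of $G$ over a finitely generated subgroup has finitely generated vertex groups. The condition $A\ne K\ne B$ is checked by (F1). ∎

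Finally, let $\Delta$ be a connected simplicial graph with at least one edge. A *block* is a maximal connected subgraph that has an edge and no cut vertex. Each edge lies in a unique block. The bipartite incidence graph between the vertices and the blocks of $\Delta$ is a tree, the *block tree*. In it every block has valence at least two.

## 3. A computable bound for splittings

Let $h_1,\dots,h_k$ be elements of infinite order in a group $G$. Let $G[h_1,\dots,h_k]$ be obtained by amalgamating $G$ with the surface groups
$$\Sigma_i=\langle a_i,b_i,c_i,d_i\mid[a_i,b_i][c_i,d_i]\rangle$$
along $a_i=h_i$. This is the fundamental group of a star of groups with centre $G$. It retracts onto $G$ by killing all $b_i,c_i,d_i$. If $G$ is hyperbolic, so is $G[h_1,\dots,h_k]$, by (F4).

In this section $G$ is hyperbolic and $C=\langle y_1,\dots,y_m\rangle$ is *any* infinite quasiconvex subgroup. Let $h_1,\dots,h_k$ be the elements of infinite order among the $y_i$ and the $y_iy_j$. Put $\widehat G=G[h_1,\dots,h_k]$.

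**Lemma 3.1.** *The group $G$ is one-ended relative to $C$ if and only if $\widehat G$ is one-ended. In particular, this property is decidable.*

*Proof.* A splitting of $G$ over a finite group, with $C$ in a vertex group $A$, extends to $\widehat G$ on replacing $A$ by $A[h_1,\dots,h_k]$.

Conversely, let $G$ be one-ended relative to $C$, and let $\widehat G$ act on a tree with finite edge stabilisers. Each $\Sigma_i$ is one-ended, so it fixes a vertex. This is the only vertex fixed by $h_i$. By (F3), $C$ is elliptic. Hence $G$ fixes a vertex. Every $h_i$ fixes this vertex, and therefore so does every $\Sigma_i$. Now apply (F2). ∎

Fix a generating set $S$ of $G$ containing the $h_i$. The following proposition is the geometric core of the algorithms. The idea of turning (F5) into a finite test goes back to Gerasimov and is used in [DG, Ba, Mac].

**Proposition 3.2.** *Suppose that $G$ is one-ended relative to $C$. One can compute $r\ge1$ with the following property. Let $T$ be a $G$-tree with one orbit of edges, $u$ a vertex fixed by $C$, and $e$ an edge with $G_e\le C$. Then, for each $s\in S$, every edge of $[u,su]$ has the form $gce$ with $|g|\le r$ and $c\in C$.*

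*Proof.* Consider the following condition on an integer $L\geq1$.

> $(*_L)$ For every $p\in G$ with $|p|=L$ and every $s\in S$, there are $z_0,\dots,z_l\in\mathbb B(L)$ such that $z_0\in C$, $z_l\in sC$, each $z_{j-1}^{-1}z_j$ lies in $S\cup C$, and $d(p,z_j)>|p|+4\delta$ for all $j$.

For given $L$ this is a connectivity question in finitely many computable finite graphs. It is therefore decidable.

*Step 1: $(*_L)$ holds for some $L$.* Generate $\widehat G$ by $S$ and the $b_i^{\pm1},c_i^{\pm1},d_i^{\pm1}$. The retraction shows that $G$ embeds isometrically. By Lemma 3.1, (F5) applies to $\widehat G$. Let $\kappa$ be its constant.

Choose $h\in C$ of infinite order. Its powers form a quasigeodesic, so $J=\sup_n(h^n\cdot h^{-n})_1$ is finite. By (1), for every $q\in G$ one of the two products $(q\cdot h^{\pm n})_1$ is at most $J+\delta$. For that sign,
$$d(q,h^{\pm n})\ge |q|+|h^n|-2J-2\delta .$$
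Fix $n$ with $|h^n|-2J-2\delta>\kappa+4\delta+1$.

Given any $p\in G$ and $s\in S$, apply this to $q=p$ and $q=s^{-1}p$. We obtain $a\in\{h^{\pm n}\}$ and $b\in\{sh^{\pm n}\}$, both at distance more than $|p|+\kappa+4\delta$ from $p$. By (F5) with $M=2|h^n|+1$, they are joined in $\widehat G$ by a path of length at most $L_0$ that stays at distance more than $|p|+4\delta$ from $p$. Here $L_0$ is independent of $p$ and $s$.

Let $z_0,\dots,z_l$ be the vertices of this path that lie in $G$, in order. It remains to check that an excursion of the path outside $G$ begins and ends in the same left coset of $C$.

Let $*$ be the vertex with stabiliser $G$ in the Bass–Serre tree of the star of groups. The edges at $*$ correspond to the cosets $g\langle h_i\rangle$ with $g\in G$. For $z\notin G$, let $\pi(z)$ be the first edge of $[*,z*]$. Adjacent elements $z,z'\notin G$ satisfy $\pi(z)=\pi(z')$, since $z*$ and $z'*$ are equal or adjacent to a common surface vertex. If $z\notin G$ is adjacent to $g\in G$ by a generator of $\Sigma_i$, then $\pi(z)=g\langle h_i\rangle$. So both ends of an excursion lie in one coset of some $\langle h_i\rangle\le C$. This proves $(*_L)$ for $L=L_0+|h^n|$.

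Find an $L$ satisfying $(*_L)$ by search. Let $\sigma$ be a quasiconvexity constant for $C$, and put $r=L+\sigma+\delta$.

*Step 2: a maximum principle.* For $x\in G$, let $\chi(x)$ be the side of $e$ containing $xu$. Then $\chi(xc)=\chi(x)$ for $c\in C$. Put
$$W=\{x\in G:\chi(xs)\ne\chi(x)\text{ for some }s\in S\}.$$
Thus $x\in W$ exactly when $x^{-1}e$ lies on one of the segments $[u,su]$. It suffices to show that $d(x,C)\le r$ for all $x\in W$.

The set $W$ is a finite union of right cosets of $G_e\le C$, so $d(\cdot,C)$ is bounded on $W$. Suppose that its maximum $N$ exceeds $r$ and is attained at $x$. Let $q\in C$ be nearest to $x$, and let $p\in[x,q]$ satisfy $d(x,p)=L$. We claim that
$$d(x,z)\le L\ \text{ and }\ d(p,z)>L+4\delta\quad\Longrightarrow\quad d(z,C)>N. \tag{2}$$
Indeed, let $c\in C$. By (1) and quasiconvexity, $(c\cdot q)_x\ge N-\sigma-\delta\ge L$. Also $(q\cdot p)_x=L$ and $(z\cdot c)_x\le L$. Two applications of (1) give $(z\cdot p)_x\ge(z\cdot c)_x-2\delta$. Expanding the products, we get
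$$d(z,c)\ge d(x,c)+d(p,z)-L-4\delta>N.$$
This proves (2).

Now let $s\in S$, and take the chain $z_0,\dots,z_l$ given by $(*_L)$ for $x^{-1}p$ and $s$. By (2) and the maximality of $N$, no $xz_j$ lies in $W$. So $\chi$ is constant along the translated chain, and
$$\chi(x)=\chi(xz_0)=\chi(xz_l)=\chi(xs).$$
This holds for every $s$, contradicting $x\in W$. ∎

## 4. The relatively one-ended case

Throughout this section $H$ is infinite and quasiconvex, and $G$ is hyperbolic and one-ended relative to $H$.

**Proposition 4.1.** *One can compute a finite list of splittings over $H$ that contains all of them up to equivariant isomorphism.*

*Proof.* Apply Proposition 3.2 to the subgroup $H$, obtaining $S$ and $r$. Take disjoint oriented edges indexed by $G/H$, and let $e$ be the one indexed by $H$. Let $\mathcal E$ be the finite set of edges $ge$ with $|g|\le r$.

Call an equivalence relation $R$ on the endpoints of the edges of $\mathcal E$ *connecting* if, after gluing $\mathcal E$ according to $R$, the edge $e$ and all the edges $se$ with $s\in S$ lie in one component. We can list the finitely many connecting relations. For each, let $\Delta_R$ be the $G$-graph obtained by gluing all the edges according to all $G$-translates of $R$. It is connected because $S$ generates $G$.

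Let $T$ be a splitting over $H$. Choose an oriented edge with stabiliser $H$, and so identify the edges of $T$ with $G/H$. Let $R_T$ record which endpoints of edges of $\mathcal E$ coincide in $T$. By Proposition 3.2, with $u$ an endpoint of $e$, the relation $R_T$ is connecting.

If $R\subseteq R_T$ is connecting, there is an equivariant map $\Delta_R\to T$ that is bijective on edges. It is an immersion of a connected graph onto a tree, so it is an isomorphism.

For each connecting $R$, run three searches in parallel:

1. for a nontrivial reduced closed path in $\Delta_R$;
2. for an endpoint of $e$ that is fixed in $\Delta_R$ by every $s\in S$;
3. for a splitting $T$ over $H$, with a chosen oriented edge, such that $R\subseteq R_T$.

In $\Delta_R$, equality of edges is decidable and equality of vertices is semidecidable. So the first two searches are effective. The third is effective by Lemma 2.4, since membership in a finitely generated vertex group is semidecidable.

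If neither of the first two searches succeeds, then $\Delta_R$ is a splitting over $H$, and the third succeeds. If the third succeeds, then $\Delta_R\cong T$, and the first two cannot succeed. So we decide whether $\Delta_R$ is a splitting, and find it if it is. Every splitting $T$ over $H$ occurs, as $\Delta_{R_T}$. ∎

**Proposition 4.2.** *If $G$ does not split over $C=\operatorname{Comm}_G(H)$, one can compute subgroups $P_i$ as in Theorem B(2).*

*Proof.* If $G=C$, take the empty list. Otherwise apply Proposition 3.2 to $C$. A *scheme* assigns to each $s\in S$ a sequence of distinct cosets
$$C=g_0C,\ g_1C,\ \dots,\ g_lC=sC,\qquad |g_j|\le r .$$
We can list the finitely many schemes. Each will contribute one subgroup.

Fix a scheme. Let $\Delta$ be the graph on $G/C$ whose edges are the $G$-translates of the pairs $\{g_{j-1}C,g_jC\}$. It is connected. Let $o$ be the vertex $C$, and choose a neighbour $w$ of $o$.

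*Claim.* There are finite sets $Z\subset C$ and $Y\subset G$ such that:

* (i) for each $z\in Z$, the vertices $w$ and $zw$ are joined by a path in $\Delta-o$;
* (ii) the natural map $C*_{\langle Z\rangle}\langle Z,Y\rangle\to G$ is an isomorphism.

Consider the quotient graph of groups of the block tree of $\Delta$. It is finite and bipartite, and every edge meets the image of $o$, whose group is $C$. A nonseparating edge would give an HNN splitting, and then Lemma 2.2 would give a splitting over $C$. So the quotient is a star with centre $C$.

Each leaf group properly contains its edge group, since blocks have valence at least two. If the star had two or more edges, dividing them into two nonempty sets would split $G$ over $C$. Hence $G=C*_PB$, where $B$ is the stabiliser of the block $\beta$ containing $\{o,w\}$, and $P=B\cap C$. Since $\beta-o$ is connected, every element of $P$ satisfies (i).

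Choose a finite set $Y\subset B$ with $G=\langle C,Y\rangle$. Normal forms give $B=\langle P,Y\rangle$. Exhaust $P$ by finite sets $Z_1\subseteq Z_2\subseteq\cdots$, and put $G_n=C*_{\langle Z_n\rangle}\langle Z_n,Y\rangle$. Each $G_n$ is generated by $C$ and $Y$, so the maps $G_n\to G_{n+1}$ are surjective. Their direct limit is $G$. Since $G_1$ is finitely generated and $G$ is finitely presented, $G_n\to G$ is an isomorphism for large $n$. This proves the claim.

Conditions (i) and (ii) are semidecidable, the latter by Lemma 2.4. So we can find such $Z$ and $Y$. Put $\langle Z\rangle$ on the list.

By (ii) and Lemma 2.2, $G$ splits over every proper subgroup of $C$ that contains a $C$-conjugate of a listed subgroup.

Conversely, let $T$ be a splitting with $G_e=K$ commensurable with $H$. Then $K\neq C$. By Lemma 2.3, $T$ is an amalgam and $e$ has an endpoint $u$ with $G_u=C$. Identify $Gu$ with $G/C$. By Proposition 3.2, the vertices of $Gu$ along the segments $[u,su]$ form a scheme.

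For this scheme, adjacent vertices of $\Delta$ are at distance two in $T$, with midpoint outside $Gu$. So a path in $\Delta-o$ stays in one component of $T-u$. By (i), the set $Z$ fixes the first edge of $[u,w]$. The stabiliser of this edge is a $C$-conjugate of $K$, as required. ∎

## 5. Arbitrary hyperbolic groups

Let $H$ be any quasiconvex subgroup of a hyperbolic group $G$. By relative accessibility [GL, §3.3], there are a cocompact $G$-tree $U$ with finite edge stabilisers and a vertex $v$ fixed by $H$ such that:

* $G_v$ has no splitting over a finite subgroup in which $H$ is elliptic;
* for $w\notin Gv$, the group $G_w$ has no splitting over a finite subgroup;
* $U$ is reduced: no edge with endpoints in different orbits has the same stabiliser as one of its endpoints.

Vertex groups of decompositions over finite groups are quasiconvex [Bo, Proposition 1.2], hence hyperbolic. The subgroup $H$ is quasiconvex in $G_v$.

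Such a tree can be found. Use Tietze transformations and the word problem to enumerate the decompositions of $G$ over finite groups with $H$ in a vertex group. Test the three conditions using (F1), (F2) and Lemma 3.1.

If $H$ is infinite, then $v$ is the only vertex it fixes. Its commensurator is a finite-index overgroup, hence elliptic, and so lies in $G_v$.

Let $K=H$, or let $H$ be infinite and $K$ commensurable with $H$. Call an edge of $U$ *$K$-exceptional* if $G_v=K$, the image of $v$ in $G\backslash U$ has valence one, and the edge maps to the incident edge.

**Lemma 5.1.** *The group $G$ splits over $K$ if and only if*

* *(a) $G_v$ splits over $K$, or*
* *(b) some edge $f$ of $U$ with $G_f\le K$ is not $K$-exceptional.*

*Proof.* Let $U_f$ be obtained by collapsing all edges outside the orbit of $f$. Since $U$ is reduced, it is minimal, so $U_f$ is a splitting.

Suppose (a) holds. Finite groups are elliptic, so we can refine $U$ at $v$ by the splitting of $G_v$. Collapsing the old edges gives a splitting of $G$ over $K$.

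Suppose (b) holds, and let $u$ be the image of $v$ in $U_f$. The group $G_f$ fixes the path from $f$ to $u$, and all edge stabilisers of $U_f$ have the same finite order. So some edge at $u$ has stabiliser $G_f$. By Lemma 2.2, we are done unless $U_f$ is an amalgam with $G_u=K$.

In that case the subtree of $U$ collapsed to $u$ has stabiliser $K=G_v$. If it contained an edge $[v,w]$, then $G_w\le K$ would fix this edge. Also $w\notin Gv$, since an element taking $v$ to $w$ would lie in $K$. This contradicts reducedness. So the subtree is $\{v\}$ and $f$ is $K$-exceptional, contrary to assumption.

Conversely, let $T$ be a splitting over $K$, and suppose that (a) and (b) both fail.

First, every vertex stabiliser of $U$ is elliptic in $T$. Otherwise, take a non-elliptic $G_w$ with $w=v$ or $w\notin Gv$. Its minimal subtree yields a splitting of $G_w$ over some $G_w\cap gKg^{-1}$, in which $H$ is elliptic if $w=v$. By the choice of $U$, this intersection is infinite. It fixes both $w$ and $gv$, so $w=gv$. Thus $w=v$ and $g\in G_v$, which gives (a).

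Hence there is an equivariant map $U\to T$ sending vertices to vertices and edges to segments. It is not constant. An edge not sent to a point has stabiliser conjugate into $K$, so it is $K$-exceptional. The map therefore factors through $U_f$ for a $K$-exceptional edge $f$. Thus $U_f$ is an amalgam $G=K*_FB$, with $F\ne K$ finite, and both $K$ and $B$ are elliptic in $T$.

Let $I$ be the shortest segment of $T$ from $\operatorname{Fix}K$ to $\operatorname{Fix}B$. It has positive length and is fixed by $F$. Let $e_1$ and $e_2$ be its first and last edges. Their stabilisers are conjugates of $K$, and $G_{e_1}\neq K$. Stabilisers of distinct vertices of $U_f$ share at most $|F|$ elements, so
$$K\cap G_{e_1}=F=B\cap G_{e_2}.$$
The equivariant map $U_f\to T$ taking the base edge to $I$ is therefore locally injective, and hence injective. It follows that $G_{e_1}=F$. So $|K|=|F|$, a contradiction. ∎

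**Proof of Theorem A.** Apply Lemma 5.1 with $K=H$. Condition (a) fails if $H$ is finite. Otherwise it is decided by Proposition 4.1 for $G_v$.

For (b), membership tests decide whether $G_v=H$, and so identify the exceptional edges. It remains to decide whether each of finitely many finite groups is conjugate into $H$. Using (F1), list the finite subgroups of $H$ up to conjugacy and test conjugacy in $G$.

If a splitting exists, Lemma 2.4 finds one. The last assertion of the theorem is Proposition 4.1. ∎

**Proof of Theorem B.** Compute $C$ by Lemma 2.1. A splitting over $C$ is nondegenerate, since $C$ has no proper finite-index overgroup. If $G$ does not split over $C$, then all splittings over subgroups commensurable with $H$ are degenerate, by Lemma 2.3. So part 1 follows from Theorem A.

For part 2, note that (a) and (b) both fail for $C$.

If $G_v\ne C$, no edge is $C$-exceptional, so no edge stabiliser of $U$ lies in $C$. Then (b) fails for every $K$. Take the list given by Proposition 4.2 for $G_v$.

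If $G_v=C$, then (a) fails for every $K$, because a group cannot split over a finite-index subgroup. If $U$ is a point, take the empty list. Otherwise the edges at $v$ are $C$-exceptional, so $G=C*_FB$ with $F$ finite. Take the list $\{F\}$.

By Lemma 2.2, $G$ splits over every proper subgroup of $C$ containing a $C$-conjugate of $F$. Conversely, suppose (b) holds for $K$ and $f$. Then $K\ne C$, and $f$ is $C$-exceptional, so $|G_f|=|F|$. The group $G_f$ fixes $f$ and $v$, hence an edge at $v$. It is therefore a $C$-conjugate of $F$. ∎

**Proof of Corollary C(1).** Finite subgroups are recognised and handled by (F1) and (F2). If $H$ is infinite and LERF, then its finite-index overgroup $C$ is LERF. So each $P_i$ either equals $C$ or has proper image in a finite quotient of $C$. Both alternatives are semidecidable, and so we can decide whether $P_i$ is dense. ∎

## 6. Undecidability

We now show that the subgroups in Theorem B(2) can be essentially arbitrary. In particular, they need not be quasiconvex.

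Let $H$ be a torsion-free one-ended hyperbolic group, and let $P=\langle p_1,\dots,p_k\rangle\le H$ be nontrivial. Put $G_0=H*F(x,y)$. In the notation of §3, define
$$G=G(H,P)=G_0[\,x,\ y,\ xy,\ xp_1,\dots,xp_k,\ yp_1,\dots,yp_k\,].$$
This group is torsion-free and hyperbolic, and its presentation is explicit. Let $A$ be obtained from $P*F(x,y)$ by attaching the same surface groups. Then
$$G=H*_PA .$$
Let $\epsilon:G_0\to\mathbb Z$ kill $H$ and send $x$ and $y$ to $1$.

**Lemma 6.1.** *Let $C$ be a free factor of $G_0$ with $H\le C\le\ker\epsilon$.*

1. *$C$ is quasiconvex and malnormal in $G$.*
2. *If $G$ acts on a tree with $H$ elliptic and every edge stabiliser conjugate into $C$, then $A$ is elliptic.*
3. *$G$ is one-ended.*

*Proof.* The subgroup $C$ is a retract of $G$, so it is quasiconvex. The map $\epsilon$ is nonzero on each attaching element. So, in the Bass–Serre tree of the star of groups, a nontrivial element of $C$ fixes only the vertex of $G_0$. It follows that each $\Sigma_i$ meets every conjugate of $C$ trivially. It also follows that $C\cap gCg^{-1}\ne1$ implies $g\in G_0$, and then $g\in C$ because free factors are malnormal. This proves part 1.

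In part 2, each $\Sigma_i$ acts with trivial edge stabilisers. So it fixes a vertex, which is the only vertex fixed by its attaching element. In particular, all attaching elements are elliptic. By (F3), $\langle x,y,p_1,\dots,p_k\rangle$ fixes a vertex. This vertex is fixed by all attaching elements, hence by every $\Sigma_i$, hence by $A$.

For part 3, let $G$ act on a tree with trivial edge stabilisers. The one-ended group $H$ fixes a vertex, and by part 2 so does $A$. These vertices coincide because $P\neq1$ fixes both. So $G$ is elliptic. ∎

**Lemma 6.2.** *Let $G=C*_{P'}B$, where $C$ is infinite and malnormal and $1\ne P'\ne B$. Suppose that $B$ is elliptic in every splitting of $G$ over a finite-index subgroup of $C$. Then $C$ is associated with a splitting if and only if $P'$ is not dense in $C$.*

*Proof.* If $P'\le K<C$, with $K$ proper and of finite index, then $G=C*_K(K*_{P'}B)$ is a splitting over $K$.

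Conversely, let $T$ be a splitting over a subgroup $K$ commensurable with $C$. By malnormality $K\le C$. Both $C$ and $B$ are elliptic, and their fixed trees are disjoint. The first edge of the shortest segment from $\operatorname{Fix}C$ to $\operatorname{Fix}B$ has a stabiliser $gKg^{-1}$ containing $P'$. Since $P'\ne1$, malnormality gives $g\in C$. Since $C$ does not fix this edge, $gKg^{-1}$ is a proper finite-index subgroup of $C$. ∎

**Proof of Corollary C(2).** Theorem B reduces the first problem to the second: compute a presentation of the commensurator and search for an isomorphism with $C_0$.

Conversely, let $P\le C_0$ be nontrivial and finitely generated. By Lemmas 6.1 and 6.2, $C_0$ is its own commensurator in $G(C_0,P)$, and it is associated with a splitting exactly when $P$ is not dense. The trivial subgroup is a single recognisable case, whose answer can be built into the reduction. ∎

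Next we keep $G=G(H,P)$ fixed and vary the subgroup.

**Proposition 6.3.** *For $p\in H-\{1\}$, put $H_p=\langle H,xpy^{-1}\rangle$. Then $H_p\cong H*\mathbb Z$ is malnormal and quasiconvex in $G$. It is associated with a splitting if and only if $P_p=\langle P,p\rangle$ is not dense in $H$.*

*Proof.* Put $z=xpy^{-1}$. Then $G_0=H*\langle z\rangle*\langle y\rangle$ and $\epsilon(z)=0$, so Lemma 6.1 applies to $C=H_p$.

Let $B=P_p*_PA=\langle A,p\rangle$, so that $G=H*_{P_p}B$. The group $P'=P_p*\langle z\rangle$ lies in $B$. Therefore
$$G=(H*_{P_p}P')*_{P'}B=H_p*_{P'}B .$$
Here $P'\ne B$, since $H_p\ne G$.

Let $T$ be a splitting over a finite-index subgroup of $H_p$. Then $H_p$ is elliptic, and by Lemma 6.1 the group $A$ fixes a vertex $w$. The element
$$q=y^{-1}x=y^{-1}\,z\,y\,p^{-1}\in A$$
is cyclically reduced of length four in $H_p*\langle y\rangle$. So it is not conjugate into $H_p$ in $G_0$. The same holds in $G$, which retracts onto $G_0$. Hence $q$ fixes no edge of $T$, and $w$ is its only fixed vertex.

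The elements $p$ and $qp=y^{-1}zy$ are elliptic. By (F3), $p$ and $q$ fix a common vertex, which must be $w$. Thus $B$ is elliptic, and Lemma 6.2 applies.

Finally, $P'$ is dense in $H_p$ if and only if $P_p$ is dense in $H$. Indeed, if $P_p$ is dense, then a finite-index subgroup containing $P'$ contains both $H$ and $z$. If it is not, pull back a proper finite-index overgroup of $P_p$ under the retraction $H_p\to H$ that kills $z$. ∎

It remains to find an undecidable density problem. Slobodskoi [Sl] constructed a finitely presented group in which the set of words that are trivial in every finite quotient is not recursive; see [BW, Theorem 2.1] for this formulation. Let $\Pi$ be its free product with a finitely presented group that has unsolvable word problem. Both factors are retracts, so $\Pi$ has both properties.

Write $\Pi$ as a quotient of a finitely generated free group $F$, and put $D=F\times F$. Following Mihailova [Mi], let
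$$M=\{(a,b)\in D: a=b\text{ in }\Pi\}.$$
This group is generated by the diagonal and finitely many pairs $(\text{relator},1)$. So it is finitely generated. Put $E=D*\langle t\rangle$, and for $w\in F$ define
$$E_w=\langle D,\ tMt^{-1},\ t(w,1)t^{-2}\rangle .$$

**Lemma 6.4.** *The subgroup $E_w$ is dense in $E$ if and only if $w$ is trivial in every finite quotient of $\Pi$. Its index is $1$ if $w=1$ in $\Pi$, and is infinite otherwise.*

*Proof.* Put $g=(w,1)$. Since $M$ contains the diagonal, the subgroups $M'$ with $M\le M'\le D$ are exactly the groups $\{(a,b):a=b\text{ in }\Pi'\}$, for quotients $\Pi'$ of $\Pi$. The index of such a group is $|\Pi'|$. It contains $g$ if and only if $w=1$ in $\Pi'$.

Suppose $E_w\le E'\le E$, and put $M'=D\cap t^{-1}E't\supseteq M$. If $g\in M'$, then $E'$ contains $tgt^{-1}$ and $tgt^{-2}$, hence $t$, and so $E'=E$. If $E'$ has finite index, so does $M'$. Thus $E_w$ is dense when $w$ dies in every finite quotient, and $E_w=E$ when $w=1$ in $\Pi$.

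Conversely, suppose $M\le M'\le D$ and $g\notin M'$. Let $D$ act on $D/M'\sqcup\{*\}$, fixing $*$, and let $\omega$ be the coset $M'$. Let $t^{-1}$ act as the 3-cycle
$$*\mapsto\omega\mapsto g^{-1}\omega\mapsto *.$$
This is a transitive action of $E$ in which $E_w$ fixes $*$. So $E_w$ lies in a subgroup of index $|D:M'|+1$. The remaining implications follow by taking $M'$ of finite index, or $M'=M$, respectively. ∎

By Rips' construction [Ri], there is an epimorphism $\pi:H\to E$ with finitely generated kernel $N$, where $H$ is a finitely presented torsion-free $C'(1/6)$ group. Such a group is hyperbolic, and it is residually finite by Wise [Wi] and Agol [Ag].

The group $H$ is one-ended. Indeed, $N\ne1$ because $E$ is not hyperbolic. In a splitting of $H$ over the trivial group, $N$ could not be elliptic, since $H$ would fix its unique fixed vertex. Being normal and finitely generated, $N$ would then act minimally and cocompactly. It would thus have finite index, which is false.

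**Proof of Theorem D.** Use this $H$. Let $P=\pi^{-1}\langle D,tMt^{-1}\rangle$, which is finitely generated, and let $G=G(H,P)$. For $w\in F$, compute a lift $p_w\in H$ of the nontrivial element $t(w,1)t^{-2}$. Then $\langle P,p_w\rangle=\pi^{-1}(E_w)$, which is dense in $H$ exactly when $E_w$ is dense in $E$.

By Proposition 6.3 and Lemma 6.4, $H_{p_w}$ is associated with a splitting exactly when $w$ survives in some finite quotient of $\Pi$. This is undecidable. Each $H_{p_w}$ is malnormal, quasiconvex, and isomorphic to the residually finite group $H*\mathbb Z$. ∎

## 7. Filtered ends

For $G$ one-ended hyperbolic and $H$ quasiconvex, $\tilde e(G,H)$ is the number of components of $\partial G-\Lambda H$ [Mac, Theorem 3.8]. That result is independent of the error discussed in §1. The upper bound below uses the familiar passage from cut sets to trees; compare [Bo, HM].

**Proposition 7.1.** *Let $H$ be torsion-free, one-ended and hyperbolic, let $P\le H$ be nontrivial and finitely generated, and let $G=G(H,P)$. Then $\partial G-\Lambda H$ has exactly $|H:P|$ components.*

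*Proof.* Put $\Lambda=\Lambda H$. It is connected, since $H$ is one-ended. Since $H$ is malnormal and quasiconvex, the translates of $\Lambda$, indexed by $G/H$, are pairwise disjoint, and only finitely many have diameter above any given positive bound [GMRS, §2].

*Lower bound.* Let $u$ be the vertex of $H$ in the Bass–Serre tree of $H*_PA$. For $g\notin H$, let $\chi(g)\in H/P$ be the first edge of $[u,gu]$. Use a Cayley graph $\Gamma$ with generators in $H\cup A$. Then $\chi$ takes equal values at adjacent vertices outside $H$.

All vertices sufficiently close to a given point of $\partial G-\Lambda$ lie in one component of $\Gamma-H$. So $\chi$ induces a locally constant $H$-equivariant map $\partial G-\Lambda\to H/P$. Its domain is nonempty, so it is onto.

*Upper bound.* For distinct translates $a,b$ of $\Lambda$, let $I(a,b)$ be the set of other translates $c$ such that $a$ and $b$ lie in different components of $\partial G-c$.

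This set is finite. Otherwise a sequence of its members converges to a point $\xi$. By (F5), some path joins $a$ to $b$ in $\partial G-\xi$. That path misses almost all members of the sequence, a contradiction.

Next, if $c\in I(a,b)$, then $I(a,c)\subseteq I(a,b)-\{c\}$. To see this, let $V_a$ and $V_b$ be the components of $\partial G-c$ containing $a$ and $b$. Both $V_a\cup c$ and $V_b\cup c$ are connected. Any $c'\in I(a,c)$ meets $V_a$, and hence lies in $V_a$. So $c'$ misses $V_b\cup c$, and therefore separates $a$ from $b$. The same argument applies to $I(c,b)$.

Let $\Delta$ be the graph on $G/H$ in which $a$ and $b$ are adjacent when $I(a,b)=\emptyset$. Induction on $|I(a,b)|$ shows that $\Delta$ is connected. Let $o$ be the vertex $\Lambda$.

By Lemma 6.1(2), $A$ fixes a vertex $\beta\ne o$ of the block tree of $\Delta$. The nontrivial group $P$ fixes $[o,\beta]$, and by malnormality it fixes no point of $G/H$ other than $o$. So $\beta$ is a block containing $o$. Since $G=\langle H,A\rangle$, the translates of $[o,\beta]$ form a subtree. This subtree contains $G/H$, so it is the whole block tree.

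Thus the blocks containing $o$ are the $h\beta$ with $h\in H$, and there are at most $|H:P|$ of them. Each remains connected when $o$ is removed, so $\Delta-o$ has at most $|H:P|$ components.

Adjacent vertices of $\Delta-o$ lie in the same component of $\partial G-\Lambda$. Every component of $\partial G-\Lambda$ is open, so it meets a translate of $\Lambda$, by minimality of the action on $\partial G$. It then contains that translate. Hence there are at most $|H:P|$ components. ∎

**Proof of Theorem E.** Let $\pi:H\to E$ be as in §6, and put $G_w=G(H,\pi^{-1}(E_w))$. A presentation of $G_w$ is computable from $w$. By Proposition 7.1 and Lemma 6.4, $\tilde e(G_w,H)$ equals $1$ if $w=1$ in $\Pi$, and is infinite otherwise. The word problem of $\Pi$ is unsolvable. ∎
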